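# A sharp threshold for the onset of chimeras in finite Sakaguchi-Kuramoto networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ring of identical oscillators started from random phases may synchronize uniformly, or it may separate into more and less coherent regions. Budzinski, Graham, Mináč and Muller proposed, with numerical support, that two eigenvalues of the adjacency matrix and the phase-lag decide between these outcomes. We derive and prove a sharp criterion of this kind. For $N$ oscillators with phase-lag $\phi$ and limiting eigenvalue ratio $\gamma$, the transition lies at
$$\cos\phi\,\ln N=\pi\Big(\sqrt{\tfrac{1+\gamma}{1-\gamma}}-1\Big).$$
At smaller lags, with probability tending to one, the chimera index stays small for all time and the network synchronizes completely. At larger lags on this scale, the index reaches a size independent of $N$. The pattern that emerges is a uniform mode plus two counter-propagating waves of equal amplitude, and we determine its onset time, mean coherence and shape. The result covers exponential, cosine and top-hat coupling, and power laws with exponent below one.

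---

In a chimera state, identical oscillators divide into coherent and incoherent groups [1,2]. On finite rings, simulations show that these states can survive for long times before collapsing to synchrony [3]. Whether a chimera forms at all depends on the initial phases. The first examples required carefully prepared initial profiles [1,2], whereas later simulations obtained chimeras from random phases in a range of phase-lags below $\pi/2$ [4].

Continuum theory describes stationary chimeras and their bifurcations [2,5,6], and their basins have been studied in two-population models [7]. For finite networks, Budzinski *et al.* [4] associated chimeras with a combination of the uniform eigenvector and long waves traveling in opposite directions. They also proposed a two-eigenvalue indicator for the favorable phase-lag. That indicator was compared with simulations but not derived from the nonlinear dynamics. Recent spectral estimates of basin sizes concern phase-locked states and are also validated numerically [8]. Global synchronization theorems for expanders use the gradient structure at zero lag [9], while continuum approximation theorems that allow a lag hold on fixed time intervals [10]. These results do not determine when random phases produce a chimera, a process that begins at amplitude $N^{-1/2}$ and takes a time diverging with $N$.

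Here, we solve this onset problem for large rings. We follow the finite network from its random initial state until it either synchronizes or develops a macroscopic pattern. This gives an exact threshold in connectivity, phase-lag and size, a proof of the mode combination observed in Ref. [4], and a sharp rule for rewiring the complete graph.

After passing to a rotating frame and rescaling time, the model is
$$\dot\theta_j=\sum_{l\in\mathbb Z_N}A_{jl}\sin(\theta_l-\theta_j-\phi),\qquad 0\le\phi<\pi/2. \tag{1}$$
The phases $\theta_j(0)$ are independent and uniform. We take $A_{jj}=0$ and $A_{jl}\propto G(d_{jl}/N)$, where $d_{jl}$ is the distance along the ring, and we normalize the rows to sum to one. The eigenvectors of $A$ are the waves $e^{2\pi ikj/N}$. Their eigenvalues satisfy $\lambda_0=1$ and
$$\lambda_k\to\gamma_k=\frac{\int_0^{1/2}G(x)\cos(2\pi kx)\,dx}{\int_0^{1/2}G(x)\,dx}.$$
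We make two assumptions on the fixed kernel $G\ge0$.

**(H1)** $G$ is bounded below by a positive constant near $0$, and $G(x)+\mathrm{Var}_{[x,1/2]}G\le Cx^{-\alpha}$ for some $\alpha\in[0,1)$. Here Var denotes total variation.

**(H2)** For some $\ell\ge1$, the number $\gamma:=\gamma_\ell$ exceeds $|\gamma_k|$ for all $k\ge1$ with $k\ne\ell$.

Every nonincreasing kernel $G\le Cx^{-\alpha}$ that is not almost everywhere constant satisfies both, with $\ell=1$ (Supplemental Sec. I).

We measure local coherence by $Z_j=\sum_lA_{jl}e^{i\theta_l}$. The chimera index $\chi(t)$ is the variance of $|Z_j(t)|$ over the nodes. It is the instantaneous form of Shanahan's index [11], with coupling neighborhoods in place of communities. Put $\beta=\cos\phi$ and $u_0=(1-\gamma)/(1+\gamma)$. For $u_0\le u<1$ define
$$H(u)=\frac{2}{\sqrt{u_0}}\arctan y-2\arctan\frac{y}{\sqrt{u_0}},\qquad y=\sqrt{\frac{u-u_0}{1-u}}, \tag{2}$$
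and set $H=0$ below $u_0$. This function increases from $0$ to
$$\kappa_c=H(1^-)=\pi\Big(\sqrt{\tfrac{1+\gamma}{1-\gamma}}-1\Big). \tag{3}$$
Finally, let $\hat\xi_0=N^{-1}\sum_je^{i\theta_j(0)}$ and $U(t)=(1+|\hat\xi_0|^{-2}e^{-\beta t})^{-1}$.

**Theorem.** *Assume (H1) and (H2), and let $N\to\infty$ with $\cos\phi\,\ln N\to\kappa\in(0,\infty]$.*

*(a) If $\kappa>\kappa_c$, then*
$$\sup_{t\ge0}\max_j\big||Z_j(t)|^2-U(t)\big|\to0\quad\text{in probability}. \tag{4}$$
*In particular, $\sup_t\chi(t)\to0$. With probability tending to one, all phase differences converge to zero modulo $2\pi$ as $t\to\infty$.*

*(b) If $\kappa<\kappa_c$, let $u_*$ solve $H(u_*)=\kappa$, and let $y_*$ be the corresponding value of $y$. For any $\varepsilon>0$, Eq. (4) holds on the times where $U\le u_*-\varepsilon$. Moreover, there are $c,C,\delta_0>0$, depending only on $G$ and $\kappa$, with the following property. For each fixed $\delta\in(0,\delta_0)$, with probability tending to one, there are a time $t_\delta=(1+o(1))\beta^{-1}\ln N$ and angles $\Psi,\vartheta$ such that, for all $j$,*
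$$\Big|e^{-i\Psi}Z_j(t_\delta)-\sqrt{u_*}-\delta\Big(1-\frac{iy_*}{\sqrt{u_0}}\Big)\cos\Big(\frac{2\pi\ell j}{N}-\vartheta\Big)\Big|\le C\delta^{1+c}. \tag{5}$$
*In particular, $\chi(t_\delta)\ge\delta^2/4$.*

What selects this threshold? We outline the mechanism here and give the proof in the Supplement. Initially, mode $k$ has size $N^{-1/2}$ and grows at rate $\beta\lambda_k/2$. The uniform mode grows fastest. When it becomes macroscopic, the leading waves are still of size $N^{-(1-\gamma)/2}$, so the linear operator alone predicts no pattern. The squared coherence $u$ then passes slowly from $0$ to $1$ according to $\dot u=\beta u(1-u)$. For $u>u_0$, the partially coherent background couples the waves $\ell$ and $-\ell$, and they grow at rate
$$\sigma(u)=\frac{1-\gamma}{2\sqrt{u_0}}\sqrt{(1-u)(u-u_0)}.$$
This rate stays of order one as $\beta\to0$. The accumulated gain is $\exp[(1-\gamma)H(u)/(2\beta)]$. It compensates for the small seed when $H(u)=\beta\ln N$, which gives Eq. (3).

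Several ingredients of this picture are known. At $\phi=\pi/2$, uniform drifting states and the modulated states that branch from them were found by Abrams and Strogatz [2]; see also Ref. [12]. Chimeras arising from an unstable homogeneous state occur in a different model in Ref. [13]. The accumulation of growth during a slow passage is familiar from delayed bifurcations [14]. We also use the Möbius form of the phase dynamics [15], the Ott-Antonsen equation [5], and the bootstrap approach to nonlinear instability [16]. The new results are the threshold (3), the onset law (5), and their proof for the finite system (1).

The theorem explains why chimeras appear in a window of phase-lags. Suppose the network is observed up to time $(\ln N)^2/\kappa_0$. For $0<\kappa<\kappa_0$, it is still incoherent when the observation ends. For $\kappa>\kappa_c$, it orders uniformly. A pattern is seen for $\kappa_0<\kappa<\kappa_c$. The theorem also shows that the lag must approach $\pi/2$ as the network grows. At any fixed lag we have $\kappa=\infty$, so the basins of all nonsynchronous attractors together have vanishing volume.

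We next turn to network design. Rewire the complete graph with $G(x)=1+2\gamma\cos(2\pi\ell x)$, where $0<\gamma\le1/2$. This kernel satisfies (H1) and (H2). Random phases therefore generate the pattern (5), with $\ell$ coherence maxima, if
$$\gamma>\frac{(1+\kappa/\pi)^2-1}{(1+\kappa/\pi)^2+1}.$$
Under the reverse strict inequality, the network synchronizes without a pattern. This supplies a guarantee, and the least modulation needed, for eigenvalue-based rewiring of the type proposed in Ref. [4].

Our result concerns onset as measured by the chimera index. We do not prove that the pattern in (b) develops a fully locked region, and we do not determine its lifetime. The theorem is asymptotic in $N$ and leaves out $\kappa=0$ and $\kappa=\kappa_c$. For the power law $G=x^{-\alpha}$ with $0<\alpha<1$, it applies with $\gamma=(1-\alpha)\int_0^1x^{-\alpha}\cos(\pi x)\,dx$, and $\kappa_c$ diverges like $(1-\alpha)^{-1/2}$ as $\alpha\to1$. The exponent $\alpha=1$ simulated in Ref. [4] is thus the point where the spectral gap closes, and it is not covered here.

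---

# Supplemental Material

## I. Notation and spectral estimates

Put $L=\ln N$, so that $\beta\ge c/L$. The positive constants $c,C$ may change from line to line and do not depend on $N$. We write $X\prec Y$, or $Y\succ X$, if $X\le N^\varepsilon Y$ for every fixed $\varepsilon>0$ and all large $N$, uniformly in time and mode index. Random bounds hold on an event of probability tending to one; by a diagonal argument, one event serves all $\varepsilon$. Except in Sec. V, all times are at most $L^3$.

Write $x_j=\sum_k\hat x_ke^{2\pi ikj/N}$ and $x_\perp=x-\hat x_0$. A *weight* is an even sequence on $\mathbb Z_N$ with $\omega_k\ge\omega_0=1$ and $\omega_{k+k'}\le\omega_k\omega_{k'}$. Define
$$\|x\|_\omega=\sum_k\omega_k|\hat x_k|,\qquad \|x\|_{\omega,t}=\sum_k\omega_k\sup_{s\le t}|\hat x_k(s)|.$$
We omit $\omega$ when $\omega\equiv1$. These norms dominate $\|x\|_\infty$ and are submultiplicative under pointwise products.

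By (H1), $A_{jl}\le CN^{\alpha-1}d_{jl}^{-\alpha}$. Using this bound at distances up to $2n$, and the variation bound beyond, gives
$$\sum_l|A_{0,l+n}-A_{0l}|\le C(n/N)^{1-\alpha},\qquad 1\le n\le N/2. \tag{S1}$$
Taking $n=\lfloor N/(2|k|)\rfloor$ gives $|\lambda_k|\le C|k|^{\alpha-1}$. Together with (H2), this shows that $|\lambda_k|\le\lambda_\ell-c$ for $k\ne0,\pm\ell$ and large $N$. Also $0<\gamma<1$.

Put $m_k=1-\lambda_k$, $m=m_\ell$ and $\nu_k=\sqrt{m_k/m}$. Since $2m_k=\sum_lA_{0l}|1-e^{2\pi ikl/N}|^2$, Minkowski's inequality gives $\nu_{k+k'}\le\nu_k+\nu_{k'}$. Thus $x^{-\nu_k}$ is a weight whenever $0<x\le1$. Since $mm_k\le1-\lambda_\ell^2$, we have for $k\ne0$
$$1\le\nu_k\le C,\qquad m\nu_k\le\min(m_k,1),\qquad \nu_k\ge1+c\ \text{ if }k\ne\pm\ell. \tag{S2}$$

A nonincreasing kernel is a mixture of the indicators of intervals $(0,x]$. For each indicator, the $k$th cosine integral is $\sin(2\pi kx)/(2\pi k)$. The inequality $|\sin kv|<k\sin v$, valid for $0<v<\pi$ and $k\ge2$, then proves (H2) with $\ell=1$ for nonconstant kernels of this type.

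Finally, let $J=\lfloor e^{\sqrt L}\rfloor\prec1$. Split $A=P+B$, where $P$ is circulant with eigenvalues $\lambda_k(1-|k|/J)_+$. The matrix $P$ averages shifts of $A$ against the Fejér kernel, which has mass $O(J^{-1/2})$ beyond distance $NJ^{-1/2}$. By (S1), the absolute row sum $\varepsilon_B$ of $B$ is at most $CJ^{-c}$, which is smaller than every power of $1/L$. It bounds the norm of $B$ on both $\ell^\infty$ and $\ell^2$. We also have $\sum_lB_{jl}^2\le CN^{\alpha-1}$.

## II. Reduction of the finite network

With $z_j=e^{i\theta_j}$ and $\xi=z(0)$, Eq. (1) reads $\dot z=F(z,Az)$, where, componentwise,
$$F(x,h)=\tfrac12\big(e^{-i\phi}h-e^{i\phi}\bar hx^2\big).$$
For a continuous path $p(t)\in\mathbb C^N$, let $z^p$ and $a^p$ solve $\dot x=F(x,p+Bx)$ with initial values $\xi$ and $0$, respectively. Put $f[p]=P(z^p-a^p)$.

For the *actual* path $p=Pz$ we have $z^p=z$. Writing $a=a^p$ and $f=f[p]$, we obtain the exact relations
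$$\dot a=F(a,Aa+f),\qquad p=Pa+f,\qquad \|Z-Aa-f\|_\infty\le2\varepsilon_B. \tag{S3}$$
Thus $a$ solves the Ott-Antonsen equation with forcing $f$. Call a path $p$ *tame* on $[0,t]$ if $1-|a^p_j|\ge L^{-20}$ there for all $j$.

**Lemma 1.** *Let $g=(1-\alpha)/4$. With probability tending to one, the following hold for every $t\le L^3$ such that the actual path is tame on $[0,t]$.*

*(i) $\|f\|_t\prec N^{-2g}$.*

*(ii) $f=f^0+f^1$, where $\|f^0\|_t\prec N^{-1/2}$ and $\|f^1\|_t\prec N^{-g}(\|a\|_t+N^{-1/2})$. For $k=0,\pm\ell$, we have $|\hat f^0_k-\lambda_k\hat\xi_k|\le L^{-9}N^{-1/2}$.*

*(iii) Fix $\varepsilon>0$. For any weight $\omega$, if $Q=\|a_\perp\|_{\omega,t}$ and $Y=N^{-1/2}\max_k\omega_k$ are at most $N^{-\varepsilon}$, then*
$$\|f_\perp\|_{\omega,t}\prec Y+N^{-g}Q+Q^2.$$

*Proof. Regularity.* Fix a deterministic tame path $p$. The flow $M_j(t)$ of $\dot x=F(x,p_j+(Ba^p)_j)$ is a Möbius automorphism of the unit disk that sends $0$ to $a_j^p(t)$ [15]. On $|\zeta|\le1+L^{-21}$, the functions $M_j$, $1/M_j'$ and their first derivatives are bounded by $L^C$.

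For the path $p+q$, substitute $x_j=M_j(t)(\zeta_j)$. This gives
$$\dot\zeta_j=F\big(x_j,\,q_j+[B(x-a^p)]_j\big)\big/M_j'(\zeta_j). \tag{S4}$$
The right side is $O(L^C(\|q\|_\infty+\varepsilon_B))$. The same bound holds for its Jacobian on $\ell^\infty$ and on $\ell^2$.

Treat conjugate variables as independent and apply Picard iteration on $[0,t]$. For $\rho=L^{-C}$ with $C$ large, $z^{p+q}$ and $a^{p+q}$ extend to bounded holomorphic functions of $(q,\bar q)$ on the ball $\sup_s\|q(s)\|_\infty\le\rho$. On this ball, $z^{p+q}$ is $L^C$-Lipschitz in $\theta(0)$ for the Euclidean norm. Real paths in the ball are tame with exponent $21$ in place of $20$, which changes none of the estimates.

*Mean.* The variables $\tilde z_j=M_j(t)(\xi_j)$ are independent, and $\mathbb E\tilde z_j=a_j^p$ by the mean value property. Hoeffding's inequality gives
$$\mathbb E\|B(\tilde z-a^p)\|_\infty\le C(LN^{\alpha-1})^{1/2}.$$
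Gronwall's inequality in (S4), with $q=0$, then gives $\mathbb E\|z^p-\tilde z\|_\infty\prec N^{-2g}$. Since $P$ has fewer than $2J$ nonzero modes, the function $\mathcal F[p]:=\mathbb Ef[p]$ satisfies
$$\|\mathcal F[p]\|_t\prec N^{-2g}. \tag{S5}$$

By Cauchy's estimates, the $n$th Taylor form of $\mathcal F$ at any point of the ball of radius $\rho/2$ has supremum norm at most $L^{Cn}$. At real points, a difference quotient with step $N^{-g}$ and (S5) improve the bound on the first derivative to $\prec N^{-g}$.

The zero path is tame, and $\mathcal F[0]=0$ by invariance under a common phase shift. We expand at zero if $\|p\|_t\le N^{-g}$, and use (S5) otherwise. In both cases,
$$\|\mathcal F[p]\|_t\prec N^{-g}\|p\|_t. \tag{S6}$$

*Fluctuations.* We use Gaussian concentration on the torus [17]: a real $\Lambda$-Lipschitz function of independent uniform phases deviates from its mean by more than $x\Lambda$ with probability at most $2e^{-cx^2}$.

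Each Fourier coefficient of $f[p]-f[0]$ has Lipschitz constant $\prec N^{-1/2}\|p\|_t$. For $\|p\|_t\ge\rho/2$, this follows from the regularity step. For smaller $p$, apply Schwarz's lemma to the gradient in $\theta(0)$ of $f[vp]-f[0]$, viewed as a function of $v\in\mathbb C$.

The actual path depends on $\xi$, so we need a bound that is uniform in $p$. For every initial state, $Pz$ has fewer than $2J$ modes, and its $n$th time derivative is bounded by a constant $C_n$. Record rounded Taylor polynomials on a time grid of step $N^{-3/n}$. This shows that the tame pairs $(t,Pz)$, over all initial states, have a deterministic $N^{-2}$-net of logarithmic cardinality $\prec N^{3/n}$. Since $n$ is arbitrary, concentration, a union bound and the regularity step give
$$\|f[p]-f[0]-\mathcal F[p]\|_t\prec N^{-1/2}\|p\|_t+N^{-1} \tag{S7}$$
simultaneously for all these pairs.

Set $f^0=f[0]$. For $p=0$, the phase displacement and its Jacobian are $O(\varepsilon_BL^3)$. Each Fourier coefficient of $z^0-\xi$ therefore has mean zero and Lipschitz constant $O(\varepsilon_BL^3N^{-1/2})$. Concentration on a time grid bounds these coefficients by $L^{-10}N^{-1/2}$ for all $|k|<J$ and $t\le L^3$. Likewise, $|\hat\xi_k|\le LN^{-1/2}$. This proves the claims about $f^0$.

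Now (S5) and (S7) give (i). Equations (S6) and (S7), with $\|p\|_t\le\|a\|_t+\|f\|_t$, give (ii).

*Weighted bound.* Expand $\mathcal F$ about the spatially constant path $\hat p_0$, in powers of $q=p_\perp$. The zeroth term is spatially constant. Each Taylor form commutes with rotations of the ring, so it sends pure modes $k_1,\dots,k_n$ to the pure mode $k_1+\dots+k_n$. Submultiplicativity of $\omega$, the bounds on these forms, and (S7) yield
$$\|f_\perp\|_{\omega,t}\prec Y+N^{-g}\|q\|_{\omega,t}+\|q\|_{\omega,t}^2$$
as long as $\|q\|_{\omega,t}\le N^{-\varepsilon/2}$. We have $\|q\|_{\omega,0}\prec Y$ and $\|q\|_{\omega,t}\le Q+\|f_\perp\|_{\omega,t}$. Continuity in $t$ allows us to absorb the terms involving $f_\perp$ on the right, which proves (iii). ∎

## III. Waves on a partially coherent background

Write $a=e^{i\Psi}(r+b)$ with $r>0$ and $\hat b_0=0$. Put $u=r^2$ and $\Delta=\|b\|^2+\|f\|/r$. While $\|b\|\le r$, taking the spatial mean of (S3) gives
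$$\dot r/r=\tfrac12\beta(1-u)+O(\Delta),\qquad \dot\Psi=-\tfrac12(1+u)\sin\phi+O(\Delta). \tag{S8}$$
The remaining part of (S3) is $\dot b=\mathcal Lb+R$, where
$$\|R\|_\omega\le C\big(\|f_\perp\|_\omega+\Delta\|b\|_\omega+\|b\|_\omega^2\big)\qquad\text{if }\|b\|_\omega\le1. \tag{S9}$$
On the complex coefficient $v$ of a real sine or cosine of wavenumber $k$, the operator $\mathcal L$ acts by the real $2\times2$ map
$$\mathcal L_kv=\tfrac12\big[\beta(\lambda_k-2u)+i(1-u-\lambda_k)\sin\phi\big]v-\tfrac12e^{i\phi}\lambda_ku\,\bar v. \tag{S10}$$
Its eigenvalues are
$$\tfrac12\beta(\lambda_k-2u)\pm\tfrac12\sqrt{\lambda_k^2u^2-(1-u-\lambda_k)^2\sin^2\phi}.$$
Their real parts lie within $C\beta$ of $\pm\sigma_k(u)$, where
$$\sigma_k(u)=\tfrac12\sqrt{m_k(1-u)\,[2u-m_k(1+u)]_+}\ \le\ \nu_k\sigma_\ell(u). \tag{S11}$$
The last inequality uses $m_k\ge m$.

Let $\Phi_k(t,s)$ be the propagator of $\mathcal L_k$. Given a starting time $t_1$, put $S_k(t)=\int_{t_1}^t\sigma_k(u)\,ds$.

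**Lemma 2.** *Suppose that $\dot u=(1+o(1))\beta u(1-u)$ and $N^{-1}\le u\le1-L^{-10}$ from time $t_1$ on. Then, for $t_1\le s\le t$,*
$$\|\Phi_k(t,s)^{\pm1}\|\prec\big(r(t)/r(s)\big)^{\pm\lambda_k}e^{S_k(t)-S_k(s)}. \tag{S12}$$
*If also $\kappa<\infty$, $u(t_1)=o(1)$ and $u(t)$ lies in a fixed compact subset of $(u_0,1)$, then*
$$\|\Phi_\ell(t,t_1)\|\succ\big(r(t)/r(t_1)\big)^{\lambda_\ell}e^{S_\ell(t)}. \tag{S13}$$

*Proof.* While $u\le L^{-4}$, we have $\sigma_k=0$, and the symmetric part of $\mathcal L_k$ is $\beta\lambda_k/2+O(u)$. The integral of $u$ over this stage is $o(1)$, which gives (S12) there.

The remaining stage lasts $O(\beta^{-1}\ln L)$, and $r$ changes by at most a power of $L$. Divide this stage into intervals of length at most $T=\beta^{-1/3}$, and freeze the matrix on each. By Schur triangularization, a bounded $2\times2$ matrix $M$ with spectral abscissa $\mu$ satisfies $\|e^{sM}\|\le C(1+s)e^{\mu s}$.

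On one interval, $\mathcal L_k$ varies by $O(\beta T)$ and $\sigma_k$ varies by $O(\sqrt{\beta T})$. Since $\beta T^3=1$, Gronwall's inequality bounds the propagator and its inverse on that interval by $CT\exp\int\sigma_k$. There are $O(L^{2/3}\ln L)$ intervals, so the product of the factors $CT$ is $\prec1$. This proves (S12).

For (S13), fix a small $\varepsilon>0$ and let $u(t')=u_0+\varepsilon$. On $[t',t]$ the eigenvalues of $\mathcal L_\ell$ are real and separated. In a smooth eigenbasis, the equation has matrix $\mathrm{diag}(\sigma_\ell,-\sigma_\ell)+O(\beta)$. The cone in which the first coordinate dominates is invariant, and $\beta(t-t')=O(1)$. Hence $\|\Phi_\ell(t,t')\|\ge c_\varepsilon e^{S_\ell(t)-S_\ell(t')}$.

Now use $\|\Phi_\ell(t,t_1)\|\ge\|\Phi_\ell(t,t')\|/\|\Phi_\ell(t',t_1)^{-1}\|$, together with (S12) and $S_\ell(t')\le C\varepsilon L$. Since $\varepsilon$ is arbitrary, (S13) follows. ∎

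## IV. Passage from incoherence

*Initial growth.* Put $\tau=g/2\le1/8$ and $t_1=2\tau L/\beta$. The linear part of (S3) at $a=0$ has eigenvalues $\mu_k=e^{-i\phi}\lambda_k/2$.

For $t\le t_1$, and while $\|a\|_t\le N^{-1/4}$, Duhamel's formula gives $\|a\|_t\prec N^\tau(\|f\|_t+\|a\|_t^3)$. Lemma 1(ii) and continuity then imply $\|a\|_{t_1}\prec N^{-1/2+\tau}$. Consequently, $f^1$ and the cubic terms are $\prec N^{-1/2-\tau}$. Applying Duhamel's formula mode by mode now gives
$$\sum_kN^{-\tau\max(\lambda_k,0)}\sup_{t\le t_1}|\hat a_k(t)|\prec N^{-1/2}, \tag{S14}$$
$$\hat a_k(t_1)=e^{\mu_kt_1}\big(\hat\xi_k+O(L^{-5}N^{-1/2})\big),\qquad k=0,\pm\ell. \tag{S15}$$
By the central limit theorem, $\sqrt N(\hat\xi_0,\hat\xi_\ell,\hat\xi_{-\ell})$ converges to three independent standard complex Gaussians. With probability tending to one, therefore,
$$|\hat\xi_0|\ge L^{-1}N^{-1/2},\qquad \big||\hat\xi_\ell|-|\hat\xi_{-\ell}|\big|\ge L^{-1}N^{-1/2}. \tag{S16}$$

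*Nonlinear growth.* For $t\ge t_1$, define the envelopes
$$w=(\sqrt N\,r)^{-m}e^{S_\ell},\qquad E_k=rw^{\nu_k}\quad(k\ne0).$$
At the start, $r(t_1)=N^{-1/2+\tau+o(1)}$ and $w(t_1)=N^{-m\tau+o(1)}$.

**Lemma 3.** *Fix a sufficiently small $\varepsilon_0>0$. As long as $w\le N^{-\varepsilon_0}$ and $u\le1-L^{-10}$, the actual path is tame, $\Delta\le N^{-c}$ for some $c=c(\varepsilon_0)>0$, and*
$$\sum_{k\ne0}w(t)^{-\nu_k}\sup_{s\le t}|\hat a_k(s)|\prec r(t),\qquad \ln\frac u{1-u}=\beta t+\ln|\hat\xi_0|^2+o(1). \tag{S17}$$

*Proof.* Take $\varepsilon>0$ with $2\varepsilon\le\varepsilon_0<(1-\gamma)\tau$. Use the weight $\omega_k(t)=(N^{2\varepsilon}w(t))^{-\nu_k}$, and put $Q(t)=\|a_\perp\|_{\omega(t),t}$. We make the bootstrap assumptions
$$Q\le N^{-\varepsilon}r,\qquad \Delta\le N^{-\varepsilon}.$$
They imply tameness. By (S8) and (S15), they also imply the hypothesis of Lemma 2 and the second formula in (S17). In particular, $r$ increases and $t\le2L/\beta\le L^3$. Lemma 1(ii) gives $\|f\|/r\prec N^{-\tau}$, and so $\Delta\prec N^{-2\varepsilon}$.

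By (S2), each $E_k$ is nondecreasing, and
$$E_k(t_1)=N^{-1/2+\tau(1-m\nu_k)+o(1)},\qquad 1-m\nu_k\ge\max(\lambda_k,0).$$
Together with (S14), this gives $Q(t_1)\prec N^{-2\varepsilon}r(t_1)$. It also gives $N^{-1/2}\max_k\omega_k(t)\prec N^{-2\varepsilon}r(t)$. Lemma 1(iii) and (S9) now yield
$$\|R(t)\|_{\omega(t)}\prec N^{-2\varepsilon}r(t).$$
By (S2), (S11) and (S12), $\|\Phi_k(t,s)\|\prec E_k(t)/E_k(s)$. Note that $\omega_k/r=N^{-2\varepsilon\nu_k}/E_k$. We apply Duhamel's formula to each pair $\pm k$, use the monotonicity of $E_k$, and sum:
$$\frac{Q(t)}{r(t)}\prec\frac{Q(t_1)}{r(t_1)}+\int_{t_1}^t\frac{\|R(s)\|_{\omega(s)}}{r(s)}\,ds\prec N^{-2\varepsilon}.$$
Both bootstrap assumptions hold at $t_1$ and have been strictly improved, so they persist. Since $\varepsilon$ is arbitrarily small and $\nu_k\le C$, the first formula in (S17) follows. ∎

It remains to evaluate $w$. As $N\to\infty$, $\sigma_\ell$ converges uniformly to the function $\sigma$ of the main text, extended by zero below $u_0$. The substitution $y^2=(v-u_0)/(1-v)$ gives
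$$\frac2{1-\gamma}\int_{u_0}^u\frac{\sigma(v)\,dv}{v(1-v)}=\frac1{\sqrt{u_0}}\int_{u_0}^u\sqrt{\frac{v-u_0}{1-v}}\,\frac{dv}v=H(u).$$
While $u\le u_0/2$, we have $S_\ell=0$ and $w$ decreases. Afterwards, in the range of Lemma 3,
$$\ln w=-\frac{mL}2\Big(1-\frac{H(u)}\kappa+o(1)\Big). \tag{S18}$$
Throughout this range, (S3), (S17) and Lemma 1(i) give $|Z_j|^2=U+o(1)$, uniformly in $j$. The same holds on $[0,t_1]$, where both sides tend to zero.

## V. Complete synchronization for $\kappa>\kappa_c$

By (S18), we can choose $\varepsilon_0$ so that Lemma 3 applies until $u=1-L^{-10}$. At that time, (S3) gives
$$\sum_lA_{jl}\big(1-\cos(\theta_l-\Psi)\big)\le2L^{-10}\quad\text{for every }j.$$
Let the core $\mathcal C$ consist of the nodes whose phases are within $L^{-3}$ of $\Psi$ at that time. Its complement has weight $O(L^{-4})$ in every row of $A$, and hence contains $O(L^{-4}N)$ nodes.

*The core stays together.* While its phase diameter $D$ is at most $\beta/2$, each $j\in\mathcal C$ satisfies
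$$\dot\theta_j=-\sin\phi+\sum_{l\in\mathcal C}A_{jl}c_{jl}(t)(\theta_l-\theta_j)+O(L^{-4}),\qquad \beta/2\le c_{jl}\le3\beta/2.$$
The sum defines a Markov generator with total jump rate at most $3\beta/2$.

By (H1), $A_{jl}\ge c/N$ for $0<d_{jl}\le cN$. For some fixed $n$, any two core nodes are joined within the core by at least $cN^{n-1}$ paths of $n$ such steps. All transition probabilities over a time $1/\beta$ are therefore at least $c/N$. It follows that
$$D(t+1/\beta)\le(1-c)D(t)+CL^{-4}/\beta. \tag{S19}$$
Within each such interval, $D$ increases by at most $CL^{-4}/\beta$. Thus $D=O(L^{-3})$ forever. For a fixed reference node $o\in\mathcal C$, we obtain $Z_j=e^{i\theta_o}+O(L^{-3})$ for all $j$ and all later times. This completes the proof of (4).

*The other nodes join it.* The difference $\psi_j=\theta_j-\theta_o$ obeys
$$\dot\psi_j=-2\sin\frac{\psi_j}2\,\sin\frac{\psi_+-\psi_j}2+O(L^{-3}),\qquad \psi_+=\pi-2\phi\ge2\beta.$$
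Outside the arcs of radius $\beta/10$ around $0$ and $\psi_+$, the main term has size at least $c\beta^2\gg L^{-3}$ and points toward $0$ modulo $2\pi$. Each node therefore eventually stays in one of these two arcs.

Let $\mathcal U$ be the set of nodes that stay near $\psi_+$. It is disjoint from $\mathcal C$. If $\mathcal U$ is empty, (S19) applies to all nodes with no error term, and the phases synchronize.

We show that the other case has probability zero. Fix $o$ and a nonempty set $\mathcal U$ of weight $O(L^{-4})$ in every row. Let $\Gamma$ be the closed set of states whose forward orbits keep every $\psi_j$ in its assigned arc. Suppose that two distinct points of $\Gamma$ differ in only one coordinate, belonging to $\mathcal U$. The difference $d$ of their lifted trajectories satisfies $|d_j-d_o|\le\beta/5$ and
$$\dot d_j=\sum_lA_{jl}c'_{jl}(d_l-d_j),\qquad |c'_{jl}|\le1.$$
By the mean value theorem, $c'_{jl}\ge4\beta/5$ when $j,l\notin\mathcal U$. Since $\cos(\psi_++\phi)=-\beta$, we also have $c'_{jl}\le-4\beta/5$ when $j\in\mathcal U$ and $l\notin\mathcal U$.

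Put $D_1=\max_{\mathcal U}|d_j|$ and $D_0=\max_{\mathcal U^c}|d_j|$. While $D_1\ge2D_0$, the one-sided derivatives satisfy
$$\dot D_0\le CL^{-4}D_1,\qquad \dot D_1\ge\beta D_1/3.$$
Initially $D_0=0<D_1$. Hence $D_1\ge2D_0$ persists and $D_1\to\infty$, which contradicts $D_1-D_0\le\beta/5$.

Thus $\Gamma$ meets each circle in that coordinate direction at most once, and it is null by Fubini's theorem. Its preimages under the flow at integer times are also null. Taking the union over these times, $o$ and $\mathcal U$ proves part (a). ∎

## VI. Formation of the pattern for $\kappa<\kappa_c$

Now $\beta\to0$. Lemma 3 and (S18) give the assertion about $U\le u_*-\varepsilon$. Fix a small $\delta$ and a sufficiently small $\varepsilon_0\le\delta^2$. Let $t_2$ and $t_3$ be the first times at which $w=N^{-2\varepsilon_0}$ and $w=N^{-\varepsilon_0}$, respectively. Since $H'(u_*)>0$, Eq. (S18) gives $u=u_*+O(\varepsilon_0)$ on $[t_2,t_3]$.

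*The leading waves attain their envelope.* Let $X(t)$ be the real $2\times2$ matrix whose columns are the cosine and sine coefficients of $b$ at wavenumber $\ell$. Its singular values are $|\hat b_\ell|+|\hat b_{-\ell}|$ and $\big||\hat b_\ell|-|\hat b_{-\ell}|\big|$. By (S15) and (S16), both equal $N^{o(1)}E_\ell(t_1)$ at time $t_1$.

On $[t_1,t_3]$, Lemma 3 gives $\|a_\perp\|_t\prec E_\ell(t)\le N^{-\varepsilon_0}$. We also have $E_\ell\succ N^{-1/2+\tau\lambda_\ell}$. Lemma 1(iii) with $\omega\equiv1$ and (S9) therefore give $\|R\|\le N^{-c'}E_\ell$ for some $c'=c'(\varepsilon_0)>0$. By Duhamel's formula and (S12),
$$\|X(t)-\Phi_\ell(t,t_1)X(t_1)\|\prec N^{-c'}E_\ell(t).$$
The norm of $\Phi_\ell X(t_1)$ is at least $\|\Phi_\ell\|$ times the smaller singular value of $X(t_1)$. Lemma 2 thus gives
$$\|X(t)\|=N^{o(1)}w(t)\qquad\text{on }[t_2,t_3]. \tag{S20}$$

*The unstable direction dominates.* At $\beta=0$, $u=u_*$ and $\lambda_\ell=\gamma$, the map (S10) has eigenvalues $\pm\sigma_*$, where $\sigma_*=\sigma(u_*)>0$. Its eigenvectors are $v_\pm=1\mp iy_*/\sqrt{u_0}$.

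Write the wavenumber-$\ell$ part of $b$ as $v_+x+v_-\tilde x$, where $x$ and $\tilde x$ are real sinusoids with amplitudes $|x|$ and $|\tilde x|$. While $u=u_*+O(\delta^2)$,
$$\dot x=\sigma_*x+O(\mathcal E),\qquad \dot{\tilde x}=-\sigma_*\tilde x+O(\mathcal E),\qquad \mathcal E=\delta^2(|x|+|\tilde x|)+\|R\|. \tag{S21}$$
On $[t_2,t_3]$ we have $\|R\|=o(\|X\|)$. If $|\tilde x|>|x|$ held throughout this interval, then $|\tilde x|$ would decrease, contradicting (S20). Once $|\tilde x|\le|x|$ holds, (S21) preserves it. Hence at $t_3$,
$$|\tilde x|\le|x|=N^{-\varepsilon_0+o(1)}.$$

*Growth to a fixed amplitude.* By (S2) and (S11), we can fix $\eta<1$ and $c_0>0$, independently of $\delta$ and $N$, such that for all $k\ne0,\pm\ell$,
$$\sigma_k(u_*)\le\eta\nu_k\sigma_*-c_0,\qquad \eta\nu_k\ge1+c_0.$$
On each such pair $\pm k$, choose a norm in which the frozen operator grows at rate at most $\sigma_k(u_*)+c_0/4$. Rescaling its Schur form provides these norms, uniformly equivalent to $|\hat b_k|+|\hat b_{-k}|$.

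Use the weight $\omega_k=|x|^{-\eta\nu_k}$, and let $V$ be the weighted sum of these norms over the pairs. By (S17) and (S2), $V(t_3)=o(|x(t_3)|^{1-\eta})$.

We continue from $t_3$ until $\lambda_\ell|x|=\delta$, under the bootstrap assumptions
$$|\tilde x|\le|x|,\qquad V\le|x|^{1-\eta},\qquad |u-u_*|\le C_1\delta^2,\qquad |x|\ge N^{-2\varepsilon_0}.$$
For small $\delta$, they imply tameness, $\|b\|\le C|x|\le r$ and $\|b\|_\omega\le C|x|^{1-\eta}$. Lemma 1(i) gives $\|f\|_\omega\le|x|^2$ if $\varepsilon_0$ is small enough. Thus (S9) gives $\|R\|\le C|x|^2$ and $\|R\|_\omega\le C|x|^{2(1-\eta)}$. From (S8), (S21) and the choice of norms, we obtain
$$\frac d{dt}\ln|x|=\sigma_*+O(\delta),\qquad \frac d{dt}\frac{|\tilde x|}{|x|}\le-2\sigma_*\frac{|\tilde x|}{|x|}+C\delta,$$
$$\dot V\le-\tfrac12c_0V+C|x|^{2(1-\eta)},\qquad |\dot u|\le C(\beta+|x|^2).$$

The first relation shows that $|x|$ increases and that this stage lasts a time of order $\varepsilon_0L$. The second preserves $|\tilde x|\le|x|$. The third gives
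$$V\le V(t_3)+C|x|^{2(1-\eta)}<|x|^{1-\eta}.$$
The fourth gives $|u-u_*|\le C(\varepsilon_0+\delta^2)$. Choosing $C_1$ large and then $\delta_0$ small closes the bootstrap.

At the final time $t_\delta$ we have $|\tilde x|=O(\delta^2)$, because the duration of the stage tends to infinity. The other modes have total size at most $C|x|^{1+c_0}V=O(\delta^{1+c_0})$. Since $Z=e^{i\Psi}(r+Ab)+o(1)$, this proves (5), with $c=\min(c_0,1)$.

Taking moduli in (5) gives $\chi(t_\delta)=\delta^2/2+O(\delta^{2+c})$. Finally, (S17) and $t_\delta-t_3=O(L)$ give $t_\delta=(1+o(1))L/\beta$. This proves part (b). ∎
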